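# The exact gap between string grammars and tree grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganardi, Hucke, Lohrey and Noeth showed that a straight-line program (SLP) for the preorder word of a ranked tree can be exponentially more succinct than every tree straight-line program (TSLP). We determine this gap up to constant factors. For trees with at most $N$ nodes, height at most $h$ and an SLP of size at most $m$, the worst-case TSLP size is
$$\Theta\big(\min\{\,mh,\ m\sqrt{mh},\ m\sqrt N,\ N/\log N\,\}\big)$$
whenever $m,h\ge C\log N$. In terms of $m$ alone, it is $\Theta(3^{m/12})$. We also obtain tight bounds for unranked trees.

## 1. Introduction

We identify a tree over a ranked alphabet with its preorder word. The alphabet is fixed, and constants in upper bounds may depend on it. Logarithms are binary.

An SLP is a context-free grammar that generates exactly one word. Let $g(w)$ be the least total length of the right-hand sides of an SLP for $w$. A TSLP is a linear context-free tree grammar that generates exactly one tree. Its size is the number of non-parameter symbols in its right-hand sides. We measure trees by a quantity $\tau(t)$, defined in Section 2, which equals the least TSLP size up to a factor of 2. For words of equal length, $u\otimes v$ is the convolution $(u_1,v_1)(u_2,v_2)\cdots$.

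### Previous results

One always has $g(t)=O(\tau(t))$ [BLM]. In the other direction, the best results known to me are the following.

* The main theorem of Ganardi, Hucke, Lohrey and Noeth [GHLN] gives binary trees with $g(t_n)=n^{O(1)}$ and $\tau(t_n)=\Omega(2^{n/2})$. In terms of $m=g(t)$, this is a lower bound $2^{m^{\Omega(1)}}$. The trees are combs that encode a hard convolution from [BCR].
* A tree with $N$ nodes and height $h$ satisfies $\tau(t)=O(mh)$ [GHLN] and $\tau(t)=O(N/\log N)$ [GHJLN].
* Gawrychowski, Jo, Mozes and Weimann [GJMW] study a related problem. If a word over $\sigma$ integers has an SLP of size $s$, its Cartesian tree has a top dag of size $O(s\sigma)$. They show that this is tight for $s=\Omega(\sigma^2)$.
* Ganesh, Kociumaka, Lincoln and Saha [GKLS, Proposition 7.1] prove $g(u\otimes v)=O(\sqrt{g(u)g(v)N})$ for words of length $N$. This yields an upper bound for a single comb.

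### New results

Put
$$\Phi(N,m,h)=\min\Big\{mh,\ m\sqrt{mh},\ m\sqrt N,\ \frac N{\log N}\Big\},\qquad \Psi(N,m)=\min\Big\{m\sqrt N,\ \frac N{\log N}\Big\}.$$

**Theorem 1.**

(a) Every tree $t$ with at most $N$ nodes, height at most $h$ and $g(t)\le m$ satisfies $\tau(t)=O(\Phi(N,m,h))$.

(b) There is an absolute constant $C$ with the following property. For all sufficiently large $N$ and all $m,h\ge C\log N$, some unlabelled full binary tree $t$ has at most $N$ nodes, height at most $h$, $g(t)\le m$ and $\tau(t)=\Omega(\Phi(N,m,h))$.

Every $N$-node tree over a fixed alphabet has SLP size and height $\Omega(\log N)$. So (b) covers the whole parameter range, apart from the value of $C$. Three consequences are:

* The largest ratio $\tau(t)/g(t)$ among trees with at most $N$ nodes is $\Theta(\sqrt N)$.
* For $m=C\log N$ and unrestricted height, the worst case is $\Theta(\sqrt N\log N)$. The previous upper bound was $O(N/\log N)$.
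* The bound $O(mh)$ of [GHLN] is optimal exactly when $h=O(m)$ and $mh=O(N/\log N)$.

The next theorem replaces the bound $2^{m^{\Omega(1)}}$ by the exact order of growth.

**Theorem 2.** Over any fixed ranked alphabet containing a binary symbol and a constant,
$$\max\{\tau(t): g(t)\le m\}=\Theta(3^{m/12}).$$

For an unlabelled ordered tree $t$ of arbitrary degree, let $\mathrm{bp}(t)$ be its balanced parenthesis word and $\mathrm{dfuds}(t)$ its depth-first unary degree sequence. Let $\mathrm{fslp}(t)$ be the least size of a forest straight-line program for $t$ [GLMRS].

**Theorem 3.** For a suitable constant $C$, all sufficiently large $N$ and all $m,h\ge C\log N$, the following hold.

(a) Among ordered trees with at most $N$ nodes, height at most $h$ and $g(\mathrm{bp}(t))\le m$, the largest value of $\mathrm{fslp}(t)$ is $\Theta(\Phi(N,m,h))$.

(b) Among ordered trees with at most $N$ nodes and $g(\mathrm{dfuds}(t))\le m$, the largest value of $g(\mathrm{bp}(t))$ is $\Theta(\Psi(N,m))$. The same holds with $\mathrm{bp}$ and $\mathrm{dfuds}$ exchanged.

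(c) There are binary words $u,v$ of a common length at most $N$ with $g(u),g(v)\le m$ and $g(u\otimes v)=\Omega(\Psi(N,m))$.

Part (b) makes the second separation of [GHLN] tight. It also answers their question whether the opposite separation exists; that symmetry follows from a duality of Chikhi and Schönhuth [CS]. Part (c) shows that the bound of [GKLS] is optimal until it reaches the universal bound $N/\log N$.

## 2. Preliminaries

We use the following standard facts. Reversal preserves $g$. Taking a factor, or applying a fixed deterministic finite transducer, increases $g$ by at most a constant factor ([GHLN, Section 2] and [BCR, Theorem 1]). An SLP of size $m$ can be split into at most $m$ binary concatenations, and its word has length $2^{O(m)}$.

A *pattern* is a tree in which some leaves are holes $\square$. Holes do not count as nodes. An *atom* is a pattern $\sigma(\square,\dots,\square)$ with one node. A *gluing* puts one pattern into one hole of another. Let $\tau(P)$ be the least number of gluings needed to build $P$ from atoms, where intermediate patterns may be reused.

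We consider only trees with at least two nodes. For these, the least TSLP size lies between $\tau(t)$ and $2\tau(t)$. Indeed, a gluing is a TSLP rule of size 2. Conversely, remove from a TSLP all unused parameters with their arguments, and all nonterminals that derive a bare parameter. A right-hand side of size $s$ then amounts to $s-1$ gluings.

A word is a pattern over unary symbols, and gluing such patterns is concatenation. With this reading, $\tau(w)\le g(w)$.

A pattern *occurs* at a node if the subtree at that node is obtained by filling the pattern's holes. The next lemma is a tree version of the usual factor-counting argument for SLPs [CLL+].

**Lemma 4.** Suppose $P$ contains $W$ node-disjoint patterns, each of which has at least two nodes and occurs exactly once in $P$. Then $\tau(P)\ge W$.

*Proof.* Unfold a shortest gluing sequence into a binary derivation tree. Each inner vertex represents an occurrence of a pattern in $P$ and creates one edge of $P$.

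For each given pattern $Q$, let $z_Q$ be the lowest vertex whose occurrence contains all nodes of $Q$. Since $Q$ is connected, it contains the edge created at $z_Q$. Hence the vertices $z_Q$ are distinct. The gluing performed at $z_Q$ is performed at no other vertex, since otherwise $Q$ would occur twice. So there are at least $W$ gluings. ∎

## 3. Convolutions of collage words

A *collage* of length $q$ is a sequence of $q$ words (cf. [KMS+]). Each word is empty, a letter, a concatenation of two earlier words, a factor of an earlier word, or a power of an earlier word. The alphabet is arbitrary, and all constants in this section are absolute.

We extend the convolution bound of [GKLS] to collages, keeping their idea of counting shifted pairs of blocks. Converting the collage to an SLP first would lose a non-constant factor. For SLPs, block decompositions like the following go back to [HLLW].

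**Lemma 5.** For every collage of length $q$ and every integer $k\ge1$, there is a set $\mathcal T_k$ of at most $2q$ nonempty words of length at most $k$, called *tiles*, with the following property. Every word of the collage has a factorization into tiles in which any two adjacent tiles have total length greater than $k$.

*Proof.* Call a boundary in a factorization *short* if its two adjacent pieces have total length at most $k$. Deleting a short boundary keeps all lengths at most $k$ and makes no other boundary short. We tile the words in order, adding at most two tiles for each.

* A letter is one tile.
* For a concatenation, join the two tilings and delete the joining boundary if it is short.
* For a factor, restrict the old tiling. Only its first and last boundaries can be short. Delete each in turn if it is short. Only the first and last resulting pieces can be new.
* For $x^e$ with $0<|x|\le k$, use copies of $x^{\lfloor k/|x|\rfloor}$, followed by at most one shorter power of $x$.
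* For $x^e$ with $|x|>k$, repeat the tiling of $x$, which has at least two tiles. If the boundaries between the copies are short, delete all of them. This adds one tile. ∎

We discard unused tiles, so every tile is a factor of a collage word. In these tilings, a run of consecutive tiles of total length $\ell$ has at most $2\ell/k+1$ members.

**Lemma 6.** Let $(u_j,v_j)$ be pairs of nonempty words from a collage of length $q$, with $|u_j|=|v_j|$ and $\sum_j|u_j|\le\Lambda$. Then all the words $u_j\otimes v_j$ can be built together from letters with $O(\min\{\Lambda,\ q\sqrt\Lambda\})$ concatenations.

*Proof.* The bound $\Lambda$ is trivial, so assume $\sqrt\Lambda\ge q$. Choose $k=8^J$ with $k\le\sqrt\Lambda/q<8k$, and put $k_i=k/8^i$ for $0\le i\le J$.

We define sets $\mathcal B_i$ of nonempty factors of collage words, of length at most $k_i$. Let $\mathcal B_0=\mathcal T_k$. For each $X\in\mathcal B_i$ with $i<J$, fix an occurrence of $X$ in a collage word. Cut $X$ at the boundaries of that word's $k_{i+1}$-tiling. This gives at most 19 pieces, all but at most two of which are tiles. Let $\mathcal B_{i+1}$ be the set of all these pieces. Then
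$$|\mathcal B_{i+1}|\le 2|\mathcal B_i|+2q,\qquad\text{so}\qquad|\mathcal B_i|\le 2^{i+2}q .$$

Place two words of $\mathcal B_i$ at a relative shift at which they share a position. Call the convolution of their parts on the shared positions an *$i$-overlap*. The number of $i$-overlaps is at most
$$2k_i|\mathcal B_i|^2\le 32\,q^2k\,2^{-i}.$$

The $J$-overlaps are letters. For $i<J$, cut an $i$-overlap at the piece boundaries of both of its words. Each resulting part is the intersection of a piece of one word with a piece of the other. So an $i$-overlap is a product of at most 37 overlaps of level $i+1$. Summing over the levels, all overlaps can be built with $O(q^2k)$ concatenations.

Finally, cut $u_j\otimes v_j$ at the boundaries of the $k$-tilings of $u_j$ and $v_j$. This writes it as a product of $0$-overlaps with at most $4|u_j|/k$ concatenations. The total is $O(q^2k+\Lambda/k)=O(q\sqrt\Lambda)$. ∎

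## 4. Upper bounds

### 4.1 Full binary trees

Assume first that every symbol has rank 0 or 2. Read binary symbols as opening brackets and constants as closing brackets, ignoring labels when matching them. Then the trees are exactly the words $Da$ with $D$ balanced and $a$ a constant.

The *excess* $\mathrm{ex}(w)$ is the number of opening brackets minus the number of closing brackets. Let $\mathrm{op}(w)$ and $\mathrm{cl}(w)$ count the unmatched opening and closing brackets. Equivalently, $\mathrm{op}(w)$ is the maximum of $\mathrm{ex}$ over the suffixes of $w$, and $\mathrm{cl}(w)$ is the maximum of $-\mathrm{ex}$ over its prefixes.

A *program* is a sequence of steps $w=x^ey$. Here $x$ and $y$ are letters or earlier results, $e\ge1$, and $x=y$ whenever $e>1$. Thus each step is a concatenation or a power. Its *depth* is $\min\{\mathrm{op}(x),\mathrm{cl}(y)\}$.

**Proposition 7.** Suppose a program with $q$ steps, exponents $e_1,\dots,e_q$ and total depth $\Lambda$ produces the tree $t$. Then
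$$\tau(t)=O\Big(q+\sum_i\log e_i+\min\{\Lambda,\ q\sqrt\Lambda\}\Big).$$

*Proof.* As in the evaluation algorithm of [GHLN], we keep the unmatched parts of every word in compressed form.

**Units.** An *opening unit* is a word $fD$, and a *closing unit* is a word $Da$, where $f$ is binary, $a$ is a constant and $D$ is balanced. Cut a word $w$ after every unmatched closing bracket and before every unmatched opening bracket. This gives the unique factorization
$$w=V(w)\,Z(w)\,U(w)$$
into a sequence $V(w)$ of closing units, a balanced word $Z(w)$ and a sequence $U(w)$ of opening units.

Consider a step $w=x^ey$ of depth $\ell$. Let $\gamma_1\cdots\gamma_\ell$ be the last $\ell$ units of $U(x)$, and let $\delta_\ell\cdots\delta_1$ be the first $\ell$ units of $V(y)$. The *seam*
$$S=\gamma_1\cdots\gamma_\ell\,\delta_\ell\cdots\delta_1$$
is balanced. There are three cases; recall that $x=y$ if $e>1$.

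1. If $\mathrm{op}(x)=\mathrm{cl}(y)$, then
$$V(w)=V(x),\qquad Z(w)=(Z(x)S)^eZ(y),\qquad U(w)=U(y).$$
2. If $\mathrm{op}(x)>\mathrm{cl}(y)$, write $U(x)=U'\gamma\,\gamma_1\cdots\gamma_\ell$. Then $\gamma'=\gamma SZ(y)$ is an opening unit, and
$$V(w)=V(x),\qquad Z(w)=Z(x),\qquad U(w)=(U'\gamma')^eU(y).$$
3. If $\mathrm{op}(x)<\mathrm{cl}(y)$, write $V(y)=\delta_\ell\cdots\delta_1\,\delta V'$. Then $\delta'=Z(x)S\delta$ is a closing unit, and
$$V(w)=V(x)(\delta'V')^e,\qquad Z(w)=Z(y),\qquad U(w)=U(y).$$

**Sharing between seams.** Regard each unit as a single letter. By the formulas above, the words $U(w)$ and $V(w)$, for all operands and results $w$ of the program, belong to one collage of length $O(q)$. Append a reversed copy of this collage. For every step of depth $\ell\ge2$, also append the factors
$$u=\gamma_2\cdots\gamma_\ell,\qquad v=\delta_1\cdots\delta_{\ell-1}.$$
The collage still has length $O(q)$. By Lemma 6, there is a system $\mathcal G$ of $O(\min\{\Lambda,q\sqrt\Lambda\})$ concatenations that builds all these convolutions $u\otimes v$.

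**Patterns.** Represent a balanced word $D$ by the pattern $D\square$, an opening unit $\gamma$ by $\gamma\square\square$, and a closing unit $\delta$ by the tree $\delta$. The trivial pattern $\square$ needs no construction. Each product of the form $DD'$, $\gamma D$ or $D\delta$ then costs at most one gluing.

Represent a letter $(\gamma,\delta)$ of $\mathcal G$ by the one-hole pattern $\gamma\square\delta$. This costs one gluing once $\gamma$ and $\delta$ are represented. Represent a word of such letters by the composition of their patterns, with the first letter outermost. Each concatenation of $\mathcal G$ becomes one gluing.

Now process the steps in order. The invariant is that, for each earlier result $w$, the word $Z(w)$ and all units of $U(w)$ and $V(w)$ are represented. For single letters, atoms suffice.

At a step of depth $\ell\ge2$, represent those words in the $\mathcal G$-derivation of $u\otimes v$ that are not yet represented. They are factors of $u\otimes v$, so they involve only units that are already available. The pattern for $u\otimes v$ is
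$$\gamma_2\cdots\gamma_\ell\,\square\,\delta_{\ell-1}\cdots\delta_1 .$$
Glue $\delta_\ell$ into its hole, and glue the result into the first hole of $\gamma_1\square\square$. This yields $S\square$. For $\ell\le1$, at most one gluing yields $S\square$.

Cases 2 and 3 now need $O(1)$ further gluings. Case 1 needs $O(1+\log e)$, by repeated squaring. This maintains the invariant.

Each letter and each concatenation of $\mathcal G$ is translated at most once, so the total cost is as claimed. At the end $t$ is represented, because it is the only unit of $V(t)$. ∎

The *nesting depth* of a full binary tree is the largest excess of a prefix. It equals the largest number of left edges on a path from the root.

**Corollary 8.** A full binary tree with at most $N$ nodes, nesting depth at most $d$ and $g(t)\le m$ has $\tau(t)=O(\Phi(N,m,d))$.

*Proof.* Take a program with at most $m$ steps, all with $e=1$ and all used in deriving $t$. Every seam is a factor of $t$, so every step has depth at most $d$. Thus $\Lambda\le md$.

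For each step, choose one vertex of the derivation tree at which it is applied. The depth of the step counts the matched bracket pairs of $t$ whose lowest common ancestor in the derivation tree is that vertex. No pair is counted twice, so $\Lambda\le N$.

Proposition 7 now gives the first three terms of $\Phi$. The fourth is the bound of [GHJLN]. ∎

### 4.2 Arbitrary ranks: proof of Theorem 1(a)

Let $r$ be the maximal rank. We use currying. Take a new binary symbol $@$, regard all old symbols as constants, and set
$$\mathrm{cur}(\sigma(t_1,\dots,t_d))=@^d\,\sigma\,\mathrm{cur}(t_1)\cdots\mathrm{cur}(t_d).$$
This is a fixed homomorphism on preorder words, so $g(\mathrm{cur}(t))\le g(t)+O(1)$. The tree $\mathrm{cur}(t)$ has fewer than $2N$ nodes and nesting depth at most $rh$. Hence Theorem 1(a) follows from Corollary 8 and the next lemma.

**Lemma 9.** $\tau(t)\le(r+1)\,\tau(\mathrm{cur}(t))+r$.

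*Proof.* The nodes of $t$ correspond to the maximal left-edge paths of $\mathrm{cur}(t)$, including one-node paths. The edges of $t$ correspond to the right edges.

Let $P$ be a pattern occurring in $\mathrm{cur}(t)$. Call a maximal left-edge path of $P$ *finished* if it ends in a constant and does not contain the root of $P$. In every occurrence of $P$, a finished path encodes one whole node of $t$. The finished paths and the right edges between them therefore encode a forest $F(P)$ of patterns over the original alphabet. This forest depends only on $P$, and it is empty for atoms.

When $Q$ is glued into $P$, all finished paths stay finished. At most one new finished path appears, namely the one containing the root of $Q$. Every new edge between finished paths involves this path. So the components of the new forest are obtained from those of $F(P)$ and $F(Q)$ by at most $r+1$ gluings.

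Apply this along a shortest gluing sequence for $\mathrm{cur}(t)$. At the end only the root of $t$ is missing, and it costs at most $r$ more gluings. ∎

### 4.3 The upper bound of Theorem 2

A deep seam needs both a word of large positive excess and a word of large negative excess. We show that an SLP which produces these almost as fast as possible consists mostly of repeated cubing. Such an SLP collapses to a short program.

By Lemma 9, we may assume that $t$ is a full binary tree, since currying changes $m$ only by an additive constant. Take an SLP of size at most $m$ and eliminate useless rules and rules of length at most 1. List the words it derives in dependency order as $w_1,\dots,w_n=t$. Their rules have lengths $d_i\ge2$ with $\sum d_i\le m$. Define
$$H_i^\pm=\max\big(\{1\}\cup\{\pm\mathrm{ex}(w_j):j\le i\}\big),\qquad P_i=H_i^+H_i^-,\qquad\rho_i=P_i/P_{i-1}.$$

Rule $i$ increases at most one of $H^+$ and $H^-$, by a factor of at most $d_i$. Hence $1\le\rho_i\le d_i\le3^{d_i/3}$. Write $P_n=3^{m/3-s}$. Then $0\le s\le m/3$ and
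$$\sum_i\big(d_i/3-\log_3\rho_i\big)\le s,\tag{1}$$
where every summand is nonnegative.

Call rule $i$ *good* if $d_i=3$ and $\rho_i>5/2$, and *bad* otherwise. A good rule is *positive* or *negative* according to the sign of $\mathrm{ex}(w_i)$. We have $\log_3 d\le 19d/60$ for every integer $d\ge2$ other than 3, and $\log_3(5/2)\le19/20$. So a bad rule contributes at least $d_i/60$ to (1). The bad rules therefore have total length at most $60s$. They split the list into at most $30s+1$ runs of good rules.

**Claim.** If $i<j$ are consecutive positive rules in one run, then $w_j=w_i^3$. The same holds for negative rules.

All words between $w_i$ and $w_j$ have negative excess, so $H^+_{j-1}=H_i^+$. The three operands of rule $j$ each have excess at most $H_i^+$, and their total excess is greater than $\frac52H_i^+$. Thus each has excess greater than $\frac12H_i^+$. Letters and words before $w_i$ have excess at most $H^+_{i-1}<\frac25H_i^+$. So every operand is $w_i$. The negative case is symmetric, and the claim follows.

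Call a rule *special* if it is bad, or is the first positive or first negative rule of its run. The special rules have total length $b\le240s+6$. By the claim, every other word is a power of an earlier special word.

Build a program for $t$ as follows. Split each special rule into concatenations from left to right. Use one power step for each non-special word that is an operand of a special rule or is $w_n$. This program has at most $Q=2b+1=O(s+1)$ steps. All its words have excess in $[-QH_n^-,\ QH_n^+]$.

The description of $\mathrm{op}$ by suffixes gives
$$\mathrm{op}(xy)=\max\{\mathrm{op}(y),\ \mathrm{op}(x)+\mathrm{ex}(y)\},\qquad \mathrm{op}(x^p)\le\mathrm{op}(x)+\max\{0,\mathrm{ex}(x^p)\}.$$
So each step raises the largest value of $\mathrm{op}$ by at most $QH_n^+$, and $\mathrm{op}\le2Q^2H_n^+$ throughout. Symmetrically, $\mathrm{cl}\le2Q^2H_n^-$. Every step therefore has depth at most $2Q^2\sqrt{P_n}$, and $\Lambda\le2Q^3\sqrt{P_n}$.

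Also $Q=O(m)$, and every exponent is $2^{O(m)}$. Proposition 7 gives
$$\tau(t)=O\big(m^2+Q^{5/2}P_n^{1/4}\big)=O\big(m^2+(s+1)^{5/2}\,3^{-s/4}\,3^{m/12}\big)=O(3^{m/12}).\qquad∎$$

## 5. Lower bounds

We encode convolutions by combs, as in [GHLN], and obtain many combs from few words, as in [GJMW]. Our words have slightly different periods, so that pairs of markers meet at many different offsets.

### 5.1 The words

Let $M=2^\lambda$. Let $n\ge1$ be a multiple or a divisor of $M$, and put $k=\lceil n/M\rceil$. We use $M$ distinct *markers* $z_0,\dots,z_{M-1}$ of equal length, in two versions.

* *Letter version:* the markers are letters different from $0$.
* *Binary version:* $z_p=11\,0b_1\,0b_2\cdots0b_\lambda\,0$, where $b_1\cdots b_\lambda$ is the binary expansion of $p$.

Put $x_p=z_p0^{k-1}$, $K=|x_p|$ and $X=x_0\cdots x_{M-1}$. For $0\le j<M$, define
$$u_j=\prod_{i=0}^{n-1}x_{(i+j)\bmod M}.$$
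Let $v$ be the prefix of length $nK$ of $(X0)^k$. Counting from zero, marker number $i$ of $(X0)^k$ starts at position $iK+\lfloor i/M\rfloor$. For $i<n$ we have $\lfloor i/M\rfloor\le k-1$. Therefore
$$v=\prod_{i=0}^{n-1}0^{\lfloor i/M\rfloor}\,z_{i\bmod M}\,0^{\,k-1-\lfloor i/M\rfloor}.$$

Cut each $u_j\otimes v$ into $n$ *cells* of length $K$. The second component of cell $i$ determines $\lfloor i/M\rfloor$ and $i\bmod M$, and hence $i$. The first component then determines $j$. So **all $Mn$ cells are distinct**.

**Lemma 10.** In both versions, the words $u_0,\dots,u_{M-1},v$ can be built together with $O(M+\log n)$ concatenations.

*Proof.* The markers cost $O(M)$, by sharing prefixes in the binary version. The words $x_p$, $X$, $X^{k-1}$ and $(X0)^k$ then cost $O(M+\log k)$. So does the prefix $v$.

If $M$ divides $n$, then $u_j=(x_j\cdots x_{M-1})\,X^{k-1}\,(x_0\cdots x_{j-1})$. All the bracketed words together cost $O(M)$.

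If $n$ divides $M$, split $x_0,\dots,x_{M-1}$ into consecutive groups of $n$. Build all prefix products and suffix products of the groups, at total cost $O(M)$. Each $u_j$ is a suffix product of one group followed by a prefix product of the cyclically next group. ∎

### 5.2 The trees

We use the letter version and the alphabet $\{f,a\}$, with $f$ binary and $a$ a constant. For bit strings $b$, define trees
$$R_\varepsilon=f(a,a),\qquad R_{0b}=f(a,R_b),\qquad R_{1b}=f(R_b,a).$$
The $M$ trees with $|b|=\lambda$ are distinct, and each has $\beta=2\lambda+3$ nodes. Assign them bijectively to the markers, and call them $T_{z_0},\dots,T_{z_{M-1}}$. Put $T_0=a$ and $T_*=f(a,T_{z_0})$. Then $\beta<|T_*|\le2\beta$.

Replace each letter $(\sigma,\sigma')$ of $u_j\otimes v$ by the pattern
$$f\big(T_\sigma,\ f(\square,T_{\sigma'})\big).$$
Call its two displayed $f$-nodes the *upper* and *lower spine nodes*. Compose these patterns in order and put $T_*$ into the final hole. The resulting comb has preorder word
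$$\varphi(u_j)\;T_*\;\psi(\mathrm{rev}\,v),\qquad\text{where }\varphi(\sigma)=fT_\sigma f,\quad\psi(\sigma)=T_\sigma.\tag{2}$$
Let $t_{M,n}$ be the complete binary tree of height $\lambda$ with its $M$ leaves replaced by the $M$ combs.

**Lemma 11.** We have $\tau(t_{M,n})\ge Mn$. Moreover, for an absolute constant $A\ge1$:

* $t_{M,n}$ has at most $A(n^2+Mn\log 2M)$ nodes;
* its height is at most $A(n+n^2/M+\log 2M)$;
* $g(t_{M,n})$ and $g(\mathrm{bp}(t_{M,n}))$ are at most $A(M+\log n)$.

*Proof.* Each cell contributes $O(k+\lambda)$ nodes, and the height is $2nk+O(\lambda+1)$. Since $k\le1+n/M$, the first two bounds follow.

All the trees $R_b$ with $|b|\le\lambda$ need $O(M)$ rules of constant length. So does joining the combs. Lemma 10 and (2) give the bound on $g(t_{M,n})$. The parenthesis word of a comb also has the form (2), with the corresponding parenthesis words as images. This gives the bound for $\mathrm{bp}$.

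Each cell defines a pattern consisting of its $2k$ spine nodes and their side trees. These $Mn$ patterns are node-disjoint. Consider any occurrence of one of them. The subtree at its root has more than $2\beta$ nodes, and the root's left subtree has exactly $\beta$ nodes.

The first condition excludes nodes inside side trees and inside the copies of $T_*$. The second excludes lower spine nodes and nodes above the combs, whose left subtrees contain $T_*$. It also excludes upper spine nodes with $\sigma=0$. So the occurrence starts at the first spine node of a cell.

The pattern determines all side trees of that cell, and hence the cell's word. Since the cells are distinct, each pattern occurs exactly once. Lemma 4 gives $\tau(t_{M,n})\ge Mn$. ∎

### 5.3 Proof of Theorem 1(b)

Put $\eta=1/(8A)$ and
$$\mu=\min\Big\{m,\frac N{\log N}\Big\},\qquad\nu=\min\Big\{h,\ \sqrt{\mu h},\ \sqrt N,\ \frac N{\mu\log N}\Big\}.$$
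Then $\nu\ge1$ and $\mu\nu=\Phi(N,m,h)$. For large $N$ we also have $\eta\mu\ge1$.

Let $M$ be the largest power of two not exceeding $\eta\mu$. Let $n$ be the largest power of two not exceeding $\max\{1,\eta\nu\}$. Then $M>\eta\mu/2$ and $\eta\nu/2<n\le\nu$. By Lemma 11, the tree $t_{M,n}$ has

* at most $A(1+\eta^2N+\eta N)\le N$ nodes,
* height at most $A(2+3\eta h+\log N)\le h$,
* SLPs of size at most $A(\eta m+\log N)\le m$ for both its preorder word and its parenthesis word,

provided $C$ and $N$ are large enough. Finally,
$$\tau(t_{M,n})\ge Mn\ge\eta^2\,\Phi(N,m,h)/4.\qquad∎$$

### 5.4 The lower bound of Theorem 2

Take $M=1$ and $n=k=p+1$, where $p=3^j$. Then
$$u_0=(z_00^p)^{p+1},\qquad v=(z_00^{p+1})^p z_0 .$$
The word (2) is obtained by taking four $p$-th powers and performing $O(1)$ further concatenations. A $p$-th power costs $j$ rules of length 3. Hence $g(t_{1,n})\le12j+O(1)$, while $\tau(t_{1,n})>3^j$ by Lemma 11. Choosing $j=m/12-O(1)$ proves the lower bound. ∎

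## 6. Proof of Theorem 3

**Part (c).** Use the binary markers, and consider $u=u_0\cdots u_{M-1}$ and $v'=v^M$. These words have length $MnK=O(n^2+Mn\log2M)$. By Lemma 10, they have SLPs of size $O(M+\log n)$.

The factor $11$ occurs in $u$ exactly at the beginnings of cells. Since the cells are distinct, each occurs exactly once in $u\otimes v'$. Lemma 4 gives $g(u\otimes v')\ge Mn$. Choose $M$ and $n$ as in Section 5.3 with $h=N$, enlarging $A$ if necessary. The claim follows because $\Phi(N,m,N)=\Psi(N,m)$.

**Part (a).** Write $f$ and $a$ for the opening and closing parenthesis. The first-child/next-sibling encoding of a forest is defined by
$$\mathrm{fcns}(\varepsilon)=a,\qquad\mathrm{fcns}(\bullet(F)\,G)=f(\mathrm{fcns}(F),\mathrm{fcns}(G)).$$
We use two facts from [GLMRS]:

* $\mathrm{fslp}(t)=\Theta(\tau(\mathrm{fcns}(t)))$ for every ordered tree $t$;
* $\tau(t)=O(\mathrm{fslp}(t))$ for full binary trees.

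The TSLPs in [GLMRS] have at most one parameter. For binary trees this changes sizes only by a constant factor [LMS].

By induction, the preorder word of $\mathrm{fcns}(t)$ is $\mathrm{bp}(t)\,a$. It has length at most $2N+1$ and nesting depth at most $h+1$. Corollary 8 and the first fact give the upper bound. The trees of Section 5.3 and the second fact give the lower bound.

**Part (b).** Chikhi and Schönhuth [CS] construct a size-preserving involution $t\mapsto t^*$ on ordered trees. It has the property that $\mathrm{bp}(t)$ is $\mathrm{dfuds}(t^*)$ reversed, with the two parentheses interchanged. It therefore swaps $g(\mathrm{bp})$ and $g(\mathrm{dfuds})$, so the two maxima in (b) are equal. We bound one from above and the other from below.

*Upper bound.* Curry $t$, labelling all leaves $a$ and writing $f$ for $@$. By the definition of DFUDS, $\mathrm{dfuds}(t)=f\,\mathrm{cur}(t)$. Let $\bar t$ be the mirror image of $t$. The recursion
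$$\mathrm{cur}(\bullet(t_1\cdots t_d))=f\big(\mathrm{cur}(\bullet(t_1\cdots t_{d-1})),\ \mathrm{cur}(t_d)\big)$$
shows that $f(a,\mathrm{cur}(t))$ is the mirror image of $\mathrm{fcns}(\bar t)$. Both $\tau$ and $\mathrm{fslp}$ are invariant under mirroring. Using $g=O(\tau)$ for binary trees [BLM], we get
$$g(\mathrm{dfuds}(t))=O\big(\tau(\mathrm{fcns}(\bar t))\big)=O(\mathrm{fslp}(t)).$$
If $g(\mathrm{bp}(t))\le m$, this is $O(\Psi(N,m))$ by part (a).

*Lower bound.* We apply the encoding of [GHLN] to binary words $u,v$ from part (c). Put $Y_0=a$ and $Y_1=f(a,a)$. Replace each letter $(0,y)$ of $u\otimes v$ by $f(\square,Y_y)$, and each letter $(1,y)$ by $f(a,f(\square,Y_y))$. Compose these patterns and put $a$ into the final hole.

The resulting full binary tree $t$ has at most $6|u|+1$ nodes. Its preorder word is a homomorphic image of $u$, followed by $a$, followed by a homomorphic image of $\mathrm{rev}\,v$. Thus $g(\mathrm{dfuds}(t))=O(g(u)+g(v))$.

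Consider the suffix of $\mathrm{bp}(t)$ after the leaf placed in the final hole. For $i=|u|,\dots,1$, it lists $\mathrm{bp}(Y_{v[i]})$ followed by $1+u[i]$ closing parentheses. After an end marker is appended, a fixed deterministic transducer turns this suffix into the reversal of $u\otimes v$. Hence $g(\mathrm{bp}(t))=\Omega(g(u\otimes v))$. Applying part (c) with $N$ and $m$ divided by suitable constants finishes the proof. ∎

## References

* **[BCR]** A. Bertoni, C. Choffrut, R. Radicioni. Literal shuffle of compressed words. *IFIP TCS 2008*, 87–100.
* **[BLM]** G. Busatto, M. Lohrey, S. Maneth. Efficient memory representation of XML document trees. *Information Systems* 33 (2008), 456–474.
* **[CLL+]** M. Charikar et al. The smallest grammar problem. *IEEE Trans. Inf. Theory* 51 (2005), 2554–2576.
* **[CS]** R. Chikhi, A. Schönhuth. Dualities in tree representations. *CPM 2018*; arXiv:1804.04263.
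* **[GHJLN]** M. Ganardi, D. Hucke, A. Jeż, M. Lohrey, E. Noeth. Constructing small tree grammars and small circuits for formulas. arXiv:1407.4286.
* **[GHLN]** M. Ganardi, D. Hucke, M. Lohrey, E. Noeth. Tree compression using string grammars. *Algorithmica* 80 (2018); arXiv:1504.05535.
* **[GJMW]** P. Gawrychowski, S. Jo, S. Mozes, O. Weimann. Compressed range minimum queries. arXiv:1902.04427.
* **[GKLS]** A. Ganesh, T. Kociumaka, A. Lincoln, B. Saha. How compression and approximation affect efficiency in string distance measures. *SODA 2022*; arXiv:2112.05836.
* **[GLMRS]** A. Gascón, M. Lohrey, S. Maneth, C. P. Reh, K. Sieber. Grammar-based compression of unranked trees. arXiv:1802.05490.
* **[HLLW]** D. Hermelin, G. M. Landau, S. Landau, O. Weimann. Unified compression-based acceleration of edit-distance computation. arXiv:1004.1194.
* **[KMS+]** T. Kida, T. Matsumoto, Y. Shibata, M. Takeda, A. Shinohara, S. Arikawa. Collage system: a unifying framework for compressed pattern matching. *Theoret. Comput. Sci.* 298 (2003), 253–272.
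* **[LMS]** M. Lohrey, S. Maneth, M. Schmidt-Schauß. Parameter reduction and automata evaluation for grammar-compressed trees. *J. Comput. Syst. Sci.* 78 (2012), 1651–1669.
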